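# A short proof of Mott's alignment result for a quantum particle in a cloud chamber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell'Antonio, Figari and Teta studied a fast particle, emitted as a spherical wave, in the presence of two model atoms. They showed that, at second order in perturbation theory, double ionization is negligible to all orders in the semiclassical parameter unless the atoms are aligned with the source, and they found the leading term in the aligned case. We derive both results from one elementary estimate in position space. The first then follows from the triangle inequality, the second from dominated convergence and Fourier inversion. No stationary or non-stationary phase argument is used.

## 1. Introduction

A quantum system can behave classically even when its initial state is far from classical, provided it interacts with an environment. One of the oldest examples is the cloud chamber: a nucleus emits an $\alpha$-particle as a spherical wave, and yet the vapour records a straight track. In 1929 Mott [M] explained this by including two atoms of the vapour in the wave function. He argued, by stationary perturbation theory, that both can be ionized only if they lie on a common ray from the source.

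A time-dependent mathematical version of this statement is due to Dell'Antonio, Figari and Teta, first in dimension one [DFT1] and then in dimension three [DFT2]. For related models with harmonic oscillators, expansions of the wave function were obtained by Finco and Teta [FiT] and by Recchia and Teta [RT]. Other models of track formation are studied in [CCF] and [BBFF], and the history of the problem is described in [FT].

In [DFT2], as in [DFT1] and [RT], the amplitudes are written as oscillatory integrals. The argument of [DFT2] starts from two ten-dimensional integrals. It requires three non-stationary phase estimates, a decomposition of the sphere of directions, and the stationary phase theorem in eight variables.

Here we prove both theorems of [DFT2] without these steps. The spherical wave is an average of Gaussian packets, and we follow each packet in its own rest frame. There the packet spreads independently of the small parameter, while the atoms move past it at high speed. Its contribution decays rapidly with the distance of each atom from the packet at the moment of ionization. This single bound covers all directions and both orders of ionization, in the aligned case as well as in the non-aligned one.

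The tools are not new. Removing a large velocity by a Galilei transformation, rescaling time and applying dominated convergence is the scheme of Enss and Weder [EW] in high-velocity scattering. Weighted norms of the kind used below go back at least to Hunziker [H]. The picture of packets which miss the atoms is Mott's, and it appears as a heuristic in the introduction of [DFT1]. Our contribution is to turn that picture into a proof, by combining these tools with the average over directions.

## 2. Description of the model

We recall the model of [DFT2]. The $\alpha$-particle has mass $M$ and coordinate $R\in\mathbb R^3$. Two particles of mass $m$, with coordinates $r_1,r_2$, are bound to fixed centres $a_1,a_2\in\mathbb R^3\setminus\{0\}$. A length $\gamma>0$ gives the size of the atoms, the range of the interaction and the width of the initial wave. We pass, unitarily, to the variables

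$$x=R/\gamma,\qquad z_j=(r_j-a_j)/\gamma .$$

Let $K$ be the operator $-\frac12\Delta$ in $L^2(\mathbb R^3)$ with the point interaction at the origin whose only eigenvalue is $-\frac12$. Its bound state and generalized eigenfunctions are

$$\zeta(z)=\frac{e^{-|z|}}{\sqrt{2\pi}\,|z|},\qquad 
\phi(z,y)=\frac1{(2\pi)^{3/2}}\Big(e^{iy\cdot z}-\frac1{1-i|y|}\,\frac{e^{-i|y||z|}}{|z|}\Big).$$

We use the standard eigenfunction expansion of $K$ [AGHH, Ch. I.1]: the map $(\Phi\psi)(y)=\int dz\,\overline{\phi(z,y)}\,\psi(z)$ extends to $L^2(\mathbb R^3)$, and

$$\|\Phi\|\le1,\qquad \Phi\zeta=0,\qquad \Phi\,e^{isK}=e^{is|y|^2/2}\,\Phi. \tag{2.1}$$

We write $K_j,\Phi_j$ for these operators acting on the variable $z_j$. The Hamiltonian is $H_0+\lambda H_1$, where $\lambda>0$,

$$H_0=-\frac{\hbar^2}{2M\gamma^2}\Delta_x+\frac{\hbar^2}{m\gamma^2}(K_1+K_2),\qquad 
H_1=\sum_{j=1,2}V\Big(x-\frac{a_j}\gamma-z_j\Big),$$

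and $V$ is a real Schwartz function. Let $v_0$ be the speed of emission and put $\varepsilon=\hbar/(Mv_0\gamma)$. The initial state is

$$\Psi_0=\frac{\mathcal N}{\varepsilon}\int_{S^2}d\hat u\;e^{i\hat u\cdot x/\varepsilon}f(x)\,\zeta(z_1)\zeta(z_2),\qquad f(x)=e^{-|x|^2/2}, \tag{2.2}$$

with normalization constant $\mathcal N=\frac14\pi^{-7/4}(1-e^{-1/\varepsilon^2})^{-1/2}$.

Let $\hat a_j=a_j/|a_j|$, and let $\tau_j=|a_j|/v_0$ be the flight times. At time $t$ the dimensionless parameters are

$$\mathfrak a=\frac{\hbar t}{M\gamma^2},\qquad 
\mathfrak b_j=\frac{\hbar\tau_j}{M\gamma^2}=\frac{\varepsilon|a_j|}{\gamma},\qquad 
\kappa=\frac{\varepsilon M}{m},\qquad \lambda_0=\frac{\lambda}{Mv_0^2}.$$

In the regime of [DFT2], $\varepsilon$ is small, the ratios $\gamma/|a_j|$ and $m/M$ are of order $\varepsilon$, and $t$ is comparable with $\tau_2$. Thus the limit to be studied is

$$\varepsilon\to0\qquad\text{with }\ \mathfrak a,\ \mathfrak b_1,\ \mathfrak b_2,\ \kappa>0\ \text{ fixed}. \tag{2.3}$$

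No condition on $\lambda_0$ is needed.

Throughout, $\|\cdot\|$ is the $L^2$ norm in all the variables present, and $C_k$ denotes a constant depending only on $k$. We write $\widetilde V$ for the unitary Fourier transform of $V$, and

$$\langle x\rangle=1+|x|,\qquad x_\perp=(x_1,x_2),\qquad U(s)=e^{is\Delta_x/2},\qquad \Omega_j=\tfrac\kappa2\,(1+|y_j|^2),$$

$$\nu_k=\|\widetilde V\|_{W^{1,k}_k}=\sum_{|\beta|\le k}\int d\xi\,\langle\xi\rangle^k\,|\partial^\beta\widetilde V(\xi)| .$$

## 3. Result

Put $H_1(t)=e^{itH_0/\hbar}H_1e^{-itH_0/\hbar}$. To second order, the state in the interaction picture is

$$\hat\Psi_2(t)=\Psi_0-\frac{i\lambda}\hbar\int_0^tdt_1\,H_1(t_1)\Psi_0-\frac{\lambda^2}{\hbar^2}\int_0^tdt_1\int_0^{t_1}dt_2\,H_1(t_1)H_1(t_2)\Psi_0, \tag{3.1}$$

and the probability of double ionization is

$$\mathcal P(t)=\|\Phi_1\Phi_2\hat\Psi_2(t)\|^2 .$$

The first theorem concerns atoms which are not aligned with the source.

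**Theorem 1.** *Let $t>0$, $|a_1|\le|a_2|$ and $\hat a_1\cdot\hat a_2<1$. For every $k\in\mathbb N$ and every $\varepsilon>0$,*

$$\mathcal P(t)\le C_k\,\frac{(1+\mathfrak a)^{4k}}{\mathfrak b_1^{2k}}\Big(\frac{\lambda t}\hbar\Big)^4\mathcal N^2\,\|\widetilde V\|^4_{W^{1,k}_k}\,(1-\hat a_1\cdot\hat a_2)^{-k}\,\varepsilon^{2k-2}. \tag{3.2}$$

The second concerns an angle of order at most $\varepsilon$ between $a_1$ and $a_2$.

**Theorem 2.** *Let $t>\tau_2$, $|a_1|<|a_2|$ and $\hat a_1\cdot\hat a_2=\cos\chi_\varepsilon$, with $0\le\chi_\varepsilon\le\chi_0\varepsilon$. In the limit (2.3),*

$$\mathcal P(t)=\varepsilon^2\Big(\frac{\lambda_0}\varepsilon\Big)^4\Big(\frac{\gamma}{\varepsilon|a_1|}\Big)^4\mathcal N^2\,\big[\,I(\chi_\varepsilon/\varepsilon)+o(1)\,\big], \tag{3.3}$$

*where*

$$I(\theta)=\int_{\mathbb R^9}dx\,dy_1dy_2\,\Big|\int_{\mathbb R^2}d\eta_1d\eta_2\,F_\theta(\eta_1,\eta_2;x,y_1,y_2)\Big|^2$$

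*is finite and continuous in $\theta$. The function $F_\theta$ is given in (6.7) and does not depend on $\varepsilon$.*

**Remark 3.1.** Theorem 1 contains Theorem 1 of [DFT2]. There the constant may depend on $\mathfrak a$ and $\mathfrak b_j$, and the term $(1-|a_1|/|a_2|)^{-2k}$ is added to the angular factor.

**Remark 3.2.** If $\chi_\varepsilon/\varepsilon\to\theta$, as is understood in the definition of $F$ in [DFT2], the bracket in (3.3) tends to $I(\theta)$. This is Theorem 2 of [DFT2], and $F_\theta$ is the function found there, up to a constant of modulus one. The remainder is not estimated in [DFT2]. Our proof gives convergence of the amplitude in $L^2(\mathbb R^9)$, which justifies the $o(1)$. We write the error additively because $I$ can vanish, for instance when $\widetilde V$ is supported in $|\xi|<\kappa/2$.

**Remark 3.3.** The proof of Theorem 2 is unchanged if the parameters in (2.3) only converge, to limits with $0<\mathfrak b_1<\mathfrak b_2<\mathfrak a$ and $\kappa>0$. About the atoms we use only (2.1), the equation $K\zeta=-\frac12\zeta$, and the facts that $\langle z\rangle^k\zeta\in L^2$ and $\langle z\rangle^k\phi(\cdot,y)\zeta\in L^1$ for all $k$ and $y\neq0$. Hence Coulomb atoms are covered too, with $\gamma$ the Bohr radius.

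Both proofs start from the same formula. Define the transition potential

$$w(x,y)=\int dz\,\overline{\phi(z,y)}\,V(x-z)\,\zeta(z).$$

For $d\in\mathbb R^3$ let $w_j(d)$ be multiplication by $w(x+d,y_j)$. It is applied to functions which do not yet depend on $y_j$, so it adds this variable. Set

$$W_j(s,d)=U(-s)\,w_j(d)\,U(s),$$

and define the time-ordered product

$$A(s_1,s_2;d_1,d_2)=\begin{cases}W_2(s_2,d_2)\,W_1(s_1,d_1)f,& s_1\le s_2,\\[2pt] W_1(s_1,d_1)\,W_2(s_2,d_2)f,& s_2<s_1.\end{cases}$$

This is a function of $(x,y_1,y_2)\in\mathbb R^9$, and its definition does not involve $\varepsilon$. Galilei invariance gives

$$\mathcal P(t)=\Big(\frac{\lambda_0}{\varepsilon^2}\Big)^4\frac{\mathcal N^2}{\varepsilon^2}\,\|\mathcal G^\varepsilon\|^2, \tag{3.4}$$

where

$$\mathcal G^\varepsilon=\int_{S^2}d\hat u\int_{[0,\mathfrak a]^2}ds_1ds_2\;e^{\frac i\varepsilon(\hat u\cdot x+s_1\Omega_1+s_2\Omega_2)}\,A(s_1,s_2;d_1,d_2),\qquad d_j=\frac{s_j\hat u-\mathfrak b_j\hat a_j}{\varepsilon}. \tag{3.5}$$

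The short verification is in the appendix. The vector $d_j$ goes from atom $j$ to the centre of the packet with direction $\hat u$, at the time $s_j$ when that atom is ionized.

In Section 4 we show that $A$ decays rapidly in $d_1$ and $d_2$. Theorems 1 and 2 are deduced in Sections 5 and 6.

## 4. Estimate of $A$

**Proposition 4.1.** *For $k\in\mathbb N$, $s_1,s_2\in[0,\mathfrak a]$ and all $d_1,d_2\in\mathbb R^3$,*

$$\|A(s_1,s_2;d_1,d_2)\|\le\frac{C_k\,(1+\mathfrak a)^{2k}\,\nu_k^2}{(1+|d_1|+|d_2|)^k}. \tag{4.1}$$

*Moreover $A$ is continuous, with values in $L^2(\mathbb R^9)$, on the set $s_1\ne s_2$.*

**Proof.** Fourier inversion gives $|\partial^\beta V|\le C_k\nu_k$ for $|\beta|\le k$, and $\langle x\rangle^k|V(x)|\le C_k\nu_k$. Now $w(x,\cdot)=\Phi[V(x-\cdot)\zeta]$ and $\|\Phi\|\le1$. Since $\langle x\rangle\le\langle x-z\rangle\langle z\rangle$ and $\langle z\rangle^k\zeta\in L^2$, it follows that

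$$\|\partial_x^\beta w(x,\cdot)\|_{L^2(dy)}\le C_k\nu_k\quad(|\beta|\le k),\qquad 
\|w(x,\cdot)\|_{L^2(dy)}\le C_k\nu_k\langle x\rangle^{-k}. \tag{4.2}$$

Let $\|\psi\|_k=\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial_x^\beta\psi\|$. Then

$$\|U(s)\psi\|_k\le C_k(1+|s|)^k\,\|\psi\|_k, \tag{4.3}$$

$$\|w_j(d)\psi\|_k\le C_k\nu_k\,\|\psi\|_k, \tag{4.4}$$

$$\|w_j(d)\psi\|\le C_k\nu_k\,\langle d\rangle^{-k}\,\|\psi\|_k. \tag{4.5}$$

Indeed, (4.3) follows from the identity $x^\alpha\partial^\beta U(s)=U(s)(x-is\nabla)^\alpha\partial^\beta$. Inequality (4.4) follows from the Leibniz rule and the first bound in (4.2). Inequality (4.5) follows from the second bound in (4.2) and $\langle d\rangle\le\langle x+d\rangle\langle x\rangle$.

By symmetry we may assume $s_1\le s_2$, so that

$$\|A\|=\|w_2(d_2)\,U(s_2-s_1)\,w_1(d_1)\,U(s_1)f\| .$$

Applying (4.5), (4.3), (4.4), (4.3) to the four factors, from left to right, we get

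$$\|A\|\le C_k(1+\mathfrak a)^{2k}\nu_k^2\,\langle d_2\rangle^{-k}.$$

On the other hand, $w_2(d_2)U(s_2-s_1)$ has operator norm at most $C_k\nu_k$ by (4.2). Applying (4.5) and (4.3) to the other two factors, we get

$$\|A\|\le C_k(1+\mathfrak a)^{k}\nu_k^2\,\langle d_1\rangle^{-k}.$$

Using the bound with the larger $|d_j|$ gives (4.1).

Finally, $U(s)$ is strongly continuous, and $d\mapsto w_j(d)$ is bounded and Lipschitz in operator norm by (4.2). This proves the continuity. $\square$

To apply the proposition we need two consequences of the triangle inequality. The vectors $d_j$ in (3.5) satisfy

$$|s_j-\mathfrak b_j|\le\varepsilon|d_j|,\qquad \mathfrak b_j\,|\hat u-\hat a_j|\le2\varepsilon|d_j|. \tag{4.6}$$

The first compares the lengths of $s_j\hat u$ and $\mathfrak b_j\hat a_j$. The second then follows from $\mathfrak b_j(\hat u-\hat a_j)=\varepsilon d_j-(s_j-\mathfrak b_j)\hat u$.

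## 5. Estimate of $\mathcal G^\varepsilon$ in the case $\hat a_1\cdot\hat a_2<1$

A packet cannot pass close to both atoms unless they lie in nearly the same direction.

**Proof of Theorem 1.** Since $\mathfrak b_1\le\mathfrak b_2$, (4.6) gives

$$\mathfrak b_1|\hat a_1-\hat a_2|\le\mathfrak b_1|\hat u-\hat a_1|+\mathfrak b_2|\hat u-\hat a_2|\le2\varepsilon\,(|d_1|+|d_2|)$$

on the whole domain of integration in (3.5). This domain has measure $4\pi\mathfrak a^2$, and the exponential has modulus one. By (4.1),

$$\|\mathcal G^\varepsilon\|\le C_k\,\mathfrak a^2(1+\mathfrak a)^{2k}\,\nu_k^2\,\Big(\frac{\varepsilon}{\mathfrak b_1|\hat a_1-\hat a_2|}\Big)^k .$$

We insert this in (3.4). Since $\lambda_0\mathfrak a/\varepsilon^2=\lambda t/\hbar$ and $|\hat a_1-\hat a_2|^2=2(1-\hat a_1\cdot\hat a_2)$, the result is (3.2). $\square$

## 6. The aligned case

Now $0<\mathfrak b_1<\mathfrak b_2<\mathfrak a$. The model is covariant under rotations, so we may take

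$$\hat a_1=(0,0,1),\qquad\hat a_2=(\sin\chi_\varepsilon,0,\cos\chi_\varepsilon).$$

For $v\in\mathbb R^2$ and $\sigma_1,\sigma_2,\theta\in\mathbb R$, put

$$d_1^0=(\mathfrak b_1v_1,\ \mathfrak b_1v_2,\ \sigma_1),\qquad d_2^0=(\mathfrak b_2(v_1-\theta),\ \mathfrak b_2v_2,\ \sigma_2),$$

$$\mathcal G^0_\theta=\int_{\mathbb R^4}dv\,d\sigma_1d\sigma_2\;e^{i(v\cdot x_\perp+\sigma_1\Omega_1+\sigma_2\Omega_2)}\,A(\mathfrak b_1,\mathfrak b_2;d_1^0,d_2^0). \tag{6.1}$$

By (4.1) with $k=5$, the norm of the integrand is bounded, uniformly in $\theta$, by a multiple of

$$(1+|v|+|\sigma_1|+|\sigma_2|)^{-5}, \tag{6.2}$$

which is integrable on $\mathbb R^4$. Hence the integral converges in $L^2(\mathbb R^9)$ and depends continuously on $\theta$.

**Proposition 6.1.** *Along any sequence $\varepsilon\to0$ for which $\chi_\varepsilon/\varepsilon\to\theta$,*

$$\varepsilon^{-4}\,e^{-\frac i\varepsilon(x_3+\mathfrak b_1\Omega_1+\mathfrak b_2\Omega_2)}\,\mathcal G^\varepsilon\longrightarrow\mathcal G_\theta^0\qquad\text{in }L^2(\mathbb R^9). \tag{6.3}$$

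**Proof.** In (3.5) substitute

$$s_j=\mathfrak b_j+\varepsilon\sigma_j,\qquad 
\hat u=\Big(\frac v{|v|}\sin(\varepsilon|v|),\ \cos(\varepsilon|v|)\Big),\quad|v|<\frac\pi\varepsilon .$$

These coordinates cover the whole sphere except one point. The left side of (6.3) becomes

$$\int_{D_\varepsilon}dv\,d\sigma_1d\sigma_2\;\frac{\sin(\varepsilon|v|)}{\varepsilon|v|}\;e^{i\left(\frac{\hat u-\hat a_1}\varepsilon\cdot x+\sigma_1\Omega_1+\sigma_2\Omega_2\right)}A(s_1,s_2;d_1,d_2). \tag{6.4}$$

The new domains $D_\varepsilon$ exhaust $\mathbb R^4$, because $0<\mathfrak b_j<\mathfrak a$.

For fixed $(v,\sigma_1,\sigma_2)$ we have

$$s_j\to\mathfrak b_j,\qquad\frac{\hat u-\hat a_1}\varepsilon\to(v,0),\qquad d_j=\sigma_j\hat u+\mathfrak b_j\,\frac{\hat u-\hat a_j}{\varepsilon}\to d_j^0 .$$

Since $\mathfrak b_1\neq\mathfrak b_2$, the factor $A$ converges in $L^2(\mathbb R^9)$ by Proposition 4.1. The factor in front of it is bounded by one and converges pointwise in $(x,y_1,y_2)$. So the integrand of (6.4) converges in $L^2(\mathbb R^9)$ to that of (6.1).

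On $D_\varepsilon$ we have $|\hat u-\hat a_1|=2\sin(\varepsilon|v|/2)\ge2\varepsilon|v|/\pi$, and (4.6) gives

$$|\sigma_j|\le|d_j|,\qquad\mathfrak b_1|v|\le\pi|d_1| .$$

By (4.1) with $k=5$, the norm of the integrand of (6.4) is therefore bounded by a multiple of (6.2), independently of $\varepsilon$. Dominated convergence gives (6.3). $\square$

**Proof of Theorem 2.** Every sequence $\varepsilon\to0$ has a subsequence along which $\chi_\varepsilon/\varepsilon\in[0,\chi_0]$ converges. Hence (3.4), Proposition 6.1 and the continuity of $\mathcal G^0_\theta$ give

$$\mathcal P(t)=\varepsilon^2\Big(\frac{\lambda_0}{\varepsilon}\Big)^4\mathcal N^2\,\Big[\|\mathcal G^0_{\chi_\varepsilon/\varepsilon}\|^2+o(1)\Big]. \tag{6.5}$$

It remains to write $\mathcal G_\theta^0$ in terms of $F_\theta$. For this we use the Fourier variables of [DFT2].

For fixed $y$, the function $w(\cdot,y)$ is Schwartz, since it is the convolution of $V$ with an integrable function having finite moments of all orders. Thus $w(x,y)=\int d\xi\,e^{i\xi\cdot x}g(\xi,y)$, where

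$$g(\xi,y)=\frac{\widetilde V(\xi)}{(2\pi)^{3/2}}\int dz\,e^{-i\xi\cdot z}\,\overline{\phi(z,y)}\,\zeta(z)$$

is Schwartz in $\xi$. The Galilei identity (7.2) gives

$$\big(U(-s)e^{i\xi\cdot x}U(s)\psi\big)(x)=e^{i\xi\cdot x+is|\xi|^2/2}\,\psi(x+s\xi).$$

Applying it twice, we find

$$A(\mathfrak b_1,\mathfrak b_2;d_1^0,d_2^0)=\int d\eta\,d\xi\;e^{i(\xi\cdot d_1^0+\eta\cdot d_2^0)}\,G(\eta,\xi), \tag{6.6}$$

where

$$G(\eta,\xi)=g(\xi,y_1)\,g(\eta,y_2)\,f(x+\mathfrak b_1\xi+\mathfrak b_2\eta)\,
e^{i\left[x\cdot(\xi+\eta)+\frac{\mathfrak b_1}2|\xi|^2+\frac{\mathfrak b_2}2|\eta|^2+\mathfrak b_2\,\xi\cdot\eta\right]} .$$

For fixed $(x,y_1,y_2)$ this is a Schwartz function of $(\eta,\xi)$.

By Fubini's theorem, the $L^2$-valued integral (6.1) can be evaluated pointwise for almost every $(x,y_1,y_2)$. After inserting (6.6), the phase multiplying $G$ is $p\cdot q-\theta\mathfrak b_2\eta_1$, where

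$$p=(v,\sigma_1,\sigma_2),\qquad q=(x_\perp+\mathfrak b_1\xi_\perp+\mathfrak b_2\eta_\perp,\ \ \xi_3+\Omega_1,\ \ \eta_3+\Omega_2).$$

Take $q\in\mathbb R^4$ as variable in place of $(\xi,\eta_3)$, so that $d\xi\,d\eta_3=\mathfrak b_1^{-2}dq$. Then

$$\mathcal G^0_\theta=\mathfrak b_1^{-2}\int_{\mathbb R^4}dp\int_{\mathbb R^4}dq\;e^{ip\cdot q}B(q),\qquad B(q)=\int d\eta_1d\eta_2\,e^{-i\theta\mathfrak b_2\eta_1}\,G .$$

The function $B$ is Schwartz, so Fourier inversion gives

$$\mathcal G_\theta^0=\mathfrak b_1^{-2}(2\pi)^4B(0)=\mathfrak b_1^{-2}\int d\eta_1d\eta_2\,F_\theta ,$$

with

$$F_\theta=(2\pi)^4e^{-i\theta\mathfrak b_2\eta_1}\,G(\eta,\xi)\quad\text{at}\quad\eta=(\eta_\perp,-\Omega_2),\quad\xi=\Big(-\frac{x_\perp+\mathfrak b_2\eta_\perp}{\mathfrak b_1},\,-\Omega_1\Big). \tag{6.7}$$

Therefore $I(\theta)=\mathfrak b_1^4\|\mathcal G^0_\theta\|^2$, which is finite and continuous. Since $\mathfrak b_1=\varepsilon|a_1|/\gamma$, formula (6.5) is (3.3). $\square$

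## 7. Appendix

We verify (3.4) and (3.5). Measure time in units of $M\gamma^2/\hbar$ and energy in units of $\hbar^2/(M\gamma^2)$. Then the final time is $\mathfrak a$, the coupling constant is $\lambda_0/\varepsilon^2$, and

$$H_0=-\tfrac12\Delta_x+\tfrac\kappa\varepsilon(K_1+K_2).$$

In the interaction picture $H_1$ becomes $V_1(s)+V_2(s)$, where

$$V_j(s)=U(-s)\,e^{is\kappa K_j/\varepsilon}\;V\big(x-\mathfrak b_j\hat a_j/\varepsilon-z_j\big)\;e^{-is\kappa K_j/\varepsilon}\,U(s)$$

acts only on $x$ and $z_j$.

A term of (3.1) which does not contain $V_j$ keeps the factor $\zeta(z_j)$, and is annihilated by $\Phi_j$. Only the products $V_1V_2$ and $V_2V_1$ remain. Denoting by $s_j$ the argument of $V_j$, we have

$$\Phi_1\Phi_2\hat\Psi_2(t)=-\Big(\frac{\lambda_0}{\varepsilon^2}\Big)^2\int_{[0,\mathfrak a]^2}ds_1ds_2\;\Phi_1\Phi_2\,\mathrm T\big[V_1(s_1)V_2(s_2)\big]\Psi_0,$$

where $\mathrm T$ places the later time on the left. The operator $\Phi_l$ commutes with $V_j(s)$ for $l\ne j$. If $\psi$ does not depend on $z_j$, then (2.1) and $K\zeta=-\frac12\zeta$ give

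$$\Phi_jV_j(s)\big[\psi\,\zeta(z_j)\big]=e^{is\Omega_j/\varepsilon}\,W_j\big(s,-\mathfrak b_j\hat a_j/\varepsilon\big)\psi. \tag{7.1}$$

Finally, for $\xi\in\mathbb R^3$, the Galilei identity

$$\big(U(s)\,e^{i\xi\cdot x}\psi\big)(x)=e^{i\xi\cdot x-is|\xi|^2/2}\,\big(U(s)\psi\big)(x-s\xi) \tag{7.2}$$

is immediate from the Fourier transform. It implies

$$W_j(s,d)\,e^{i\hat u\cdot x/\varepsilon}=e^{i\hat u\cdot x/\varepsilon}\,W_j(s,\,d+s\hat u/\varepsilon). \tag{7.3}$$

Insert (2.2), apply (7.1) to each atom, and move the plane wave to the left by (7.3). The result is

$$\Phi_1\Phi_2\hat\Psi_2(t)=-\Big(\frac{\lambda_0}{\varepsilon^2}\Big)^2\,\frac{\mathcal N}\varepsilon\;\mathcal G^\varepsilon,$$

with $\mathcal G^\varepsilon$ as in (3.5). Taking the squared norm gives (3.4). $\square$
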